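\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\hyper[5]{{}_{#1}F_{#2}\left(\begin{matrix}#3\\ #4\end{matrix};#5\right)}
\newcommand\F[2]{{}_{#1}F_{#2}}
\newcommand\ep{\varepsilon}

\title{An Exchange Relation for Associated Laguerre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the double sum formulas of Kim and Stanton for the two families of associated Laguerre polynomials.
The three term recurrence is solved by exchanging two first order operators.
Both formulas then follow from the binomial series.

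\medskip\noindent
\emph{Key words:} associated Laguerre polynomial; three term recurrence; operator identity

\noindent
\emph{2020 Mathematics Subject Classification:} 33C45; 05A15
\end{abstract}

\section{Introduction}

Shifting the index in the recurrence coefficients of a family of orthogonal polynomials by a free parameter produces the associated family.
For the Laguerre polynomials this shift costs one extra summation: the coefficient of $x^k$ changes from a product to a terminating $\F32$.
A double sum of this kind was found by Askey and Wimp~\cite{AW}.
A second associated family, known as Model~II, arises from birth and death processes, see~\cite{ILV} and~\cite[Section~5.6]{Ism}.

Kim and Stanton~\cite{KS} obtained double sums for both families by counting marked permutations.
This paper gives a simpler derivation of their two formulas, which are Theorems~\ref{thm1} and~\ref{thm2} below.
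We write the recurrence as a product of two first order operators.
Two such operators may be interchanged if their parameters are shifted by one, Lemma~\ref{rules}.
This lets us collect equal operators into powers, Proposition~\ref{sort}, and the double sum is the binomial expansion of these powers.

The proof occupies Section~\ref{sec:proof}.
It treats the two families together, uses no outside result beyond the binomial series, and does not require the answer to be known in advance.
Earlier proofs and related ideas are discussed in Section~\ref{sec:remarks}.

\section{The associated Laguerre polynomials}

We keep the parameters $X$ and $Y$ of~\cite{KS}.
In terms of the Laguerre parameter $\alpha$ and the association parameter $c$, they are $X=c$ and $Y=\alpha+c+1$.
Both families are solutions of
\begin{equation}\label{rec}
p_{n+1}(x)=(x-b_n)p_n(x)-\lambda_np_{n-1}(x),\qquad p_0(x)=1,\qquad p_{-1}(x)=0.
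\end{equation}

\begin{defn}
Let $L_n(x;X,Y)$, the \emph{Model I} polynomial, be the solution of~\eqref{rec} for
\[
b_n=2n+X+Y,\qquad \lambda_n=(n+X)(n+Y-1).
\]
\end{defn}

Write $(a)_m=a(a+1)\cdots(a+m-1)$, with $(a)_0=1$.
For $0\le k\le n$, a $\F32$ with numerator parameter $k-n$ always means the finite sum
\[
\hyper32{k-n,\,a,\,b}{d,\,e}{1}=\sum_{m=0}^{n-k}\frac{(k-n)_m(a)_m(b)_m}{m!\,(d)_m(e)_m}.
\]

\begin{thm}[{\cite[Theorem~2.2]{KS}}]\label{thm1}
If $n\ge0$, then
\[
L_n(x;X,Y)=\sum_{k=0}^n(X+k+1)_{n-k}\binom nk\,\hyper32{k-n,\,k+1,\,Y-1}{-n,\,X+k+1}{1}(-1)^{n-k}x^k.
\]
\end{thm}

\begin{defn}
Let $L^{(2)}_n(x;X,Y)$, the \emph{Model II} polynomial, be the solution of~\eqref{rec} for
\[
b_0=X,\qquad b_n=2n+X+Y-1\quad(n\ge1),\qquad \lambda_n=(n+X-1)(n+Y-1).
\]
\end{defn}

\begin{thm}[{\cite[Theorem~2.4]{KS}}]\label{thm2}
If $n\ge0$, then
\[
L^{(2)}_n(x;X,Y)=\sum_{k=0}^n(X+k)_{n-k}\binom nk\,\hyper32{k-n,\,k,\,Y-1}{-n,\,X+k}{1}(-1)^{n-k}x^k.
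\]
\end{thm}

In each theorem the denominators involving $X$ cancel against the factor in front of the $\F32$.
We prove both as identities of polynomials in $x$, $X$ and $Y$, so there is no restriction on the parameters.

\section{Proof via an exchange relation}\label{sec:proof}

We work with formal power series in $z$ whose coefficients are polynomials in $x$, $X$ and $Y$.
In a product of operators the rightmost factor acts first, and $z$ stands for multiplication by $z$.

\begin{defn}
For a parameter $u$, define operators, acting term by term, by
\[
T_uz^j=(u+j)z^{j+1},\qquad D_u=1-T_u,\qquad S_u=D_u^{-1}=1+T_u+T_u^2+\cdots.
\]
\end{defn}

Since $T_u$ raises degrees, any power series in $T_u$ is a well defined operator.
We have $T_u^mz^j=(u+j)_mz^{j+m}$, so the binomial series for $(1-T_u)^{-r}$ gives
\begin{equation}\label{binom}
S_u^rz^j=\sum_{m\ge0}\frac{(r)_m}{m!}\,(u+j)_m\,z^{j+m},\qquad r\ge0.
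\end{equation}
The definition also gives
\begin{equation}\label{DD}
D_vD_uz^j=z^j-(2j+u+v)z^{j+1}+(j+u)(j+v+1)z^{j+2}.
\end{equation}

\begin{lem}\label{rules}
For all $u$ and $v$,
\begin{align}
S_uz&=zS_{u+1},\label{shift}\\
S_uS_v&=S_{v+1}S_{u-1}.\label{exchange}
\end{align}
\end{lem}

\begin{proof}
Both $T_uz$ and $zT_{u+1}$ send $z^j$ to $(u+j+1)z^{j+2}$.
Hence $D_uz=zD_{u+1}$, which is~\eqref{shift}.
The right side of~\eqref{DD} is unchanged when $(u,v)$ is replaced by $(v+1,u-1)$.
Hence $D_vD_u=D_{u-1}D_{v+1}$, and taking inverses gives~\eqref{exchange}.
\end{proof}

\begin{exam}
Using~\eqref{shift}, \eqref{exchange} and~\eqref{shift} in turn,
\[
S_uS_v\,z\,S_uS_v=S_uS_vS_{u-1}\,z\,S_v=S_uS_uS_{v-1}\,z\,S_v=S_u^2\,z\,S_v^2.
\]
\end{exam}

The same three moves sort an alternating product of any length.

\begin{prop}\label{sort}
For $k\ge0$,
\[
(S_uS_vz)^kS_uS_v=S_u^{k+1}z^kS_v^{k+1}.
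\]
\end{prop}

\begin{proof}
The case $k=0$ is trivial.
For $k\ge1$, apply~\eqref{shift}, then~\eqref{exchange}, then~\eqref{shift}, each $k$ times:
\[
S_v\,z\,S_u^k\,z^{k-1}=S_v\,S_{u-1}^k\,z^k=S_u^k\,S_{v-k}\,z^k=S_u^k\,z^k\,S_v.
\]
Multiplying by $S_u$ on the left and by $S_v^k$ on the right gives
\[
(S_uS_vz)\,S_u^kz^{k-1}S_v^k=S_u^{k+1}z^kS_v^{k+1},
\]
which is the inductive step.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Let $\ep=1$ for Model~I and $\ep=0$ for Model~II, and put
\[
u=X+\ep,\qquad v=Y-1,\qquad q_n=(-1)^np_n(x),\qquad G=\sum_{n\ge0}q_nz^n.
\]
In both models $\lambda_n=(n-1+u)(n+v)$ and $b_n=2n+u+v$, with the one exception that $b_0=u$ in Model~II.
By~\eqref{DD}, the series $D_vD_uG$ has constant term $1$, and its coefficient of $z^{n+1}$ is
\[
q_{n+1}-(2n+u+v)q_n+\lambda_nq_{n-1}.
\]
By~\eqref{rec} this equals $-xq_n$, except that it equals $-xq_0-v$ when $n=0$ in Model~II.
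Therefore
\[
D_vD_uG=F-xzG,
\]
where $F=1$ in Model~I and $F=1-vz=D_v1$ in Model~II.
In both cases $F=D_v^{1-\ep}1$.

Apply $S_uS_v$ to get $G=S_uS_vF-x\,S_uS_vz\,G$.
We may iterate this equation, because $S_uS_vz$ raises degrees in $z$.
With Proposition~\ref{sort} we obtain
\begin{equation}\label{gf}
G=\sum_{k\ge0}(-x)^k(S_uS_vz)^kS_uS_vF=\sum_{k\ge0}(-x)^k\,S_u^{k+1}z^kS_v^{k+\ep}\,1.
\end{equation}
Now expand the two powers by~\eqref{binom}.
If $S_v^{k+\ep}$ raises the degree by $m$, then $S_u^{k+1}$ acts on $z^{k+m}$ and must raise the degree by $n-k-m$ to reach $z^n$.
Since $(k+1)_{n-k-m}/(n-k-m)!=\binom{n-m}k$, the coefficient of $z^n$ in~\eqref{gf} gives
\begin{equation}\label{double}
p_n(x)=\sum_{k=0}^n(-1)^{n-k}x^k\sum_{m=0}^{n-k}\frac{(k+\ep)_m}{m!}\,(Y-1)_m\binom{n-m}{k}(X+\ep+k+m)_{n-k-m}.
\end{equation}
To put the inner sum in hypergeometric notation, substitute
\[
\binom{n-m}k=\binom nk\frac{(k-n)_m}{(-n)_m},\qquad
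(X+\ep+k+m)_{n-k-m}=\frac{(X+\ep+k)_{n-k}}{(X+\ep+k)_m}.
\]
Then~\eqref{double} is Theorem~\ref{thm1} when $\ep=1$ and Theorem~\ref{thm2} when $\ep=0$.
\end{proof}

\begin{remark}
The double sum of Askey and Wimp~\cite[equation~(2.8)]{AW} contains a different $\F32$.
The two are linked by the transformation~\cite[p.~142]{AAR}
\[
\hyper32{-N,\,a,\,b}{d,\,e}{1}=\frac{(d-a)_N}{(d)_N}\,\hyper32{-N,\,a,\,e-b}{a-d+1-N,\,e}{1},
\]
with $(N,a,b,d,e)=(n-k,\,Y-1,\,X,\,Y+k,\,X+k+1)$.
This turns Theorem~\ref{thm1} into their formula,
\[
L_n(x;X,Y)=\sum_{k=0}^n\frac{(X+k+1)_{n-k}(Y+k)_{n-k}}{(n-k)!}\,\hyper32{k-n,\,X,\,Y-1}{Y+k,\,X+k+1}{1}(-1)^{n-k}x^k.
\]
\end{remark}

\section{Remarks}\label{sec:remarks}

The formulas above are known, and only the derivation is offered as new.
The closest earlier work is~\cite{KS}, which contains two proofs.
The first introduces two statistics on marked permutations and shows that they satisfy the recurrences for the coefficients.
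It then counts the permutations in two cases and merges the resulting two $\F32$'s by a contiguous relation.
The second, for Model~I only, starts from the moment generating function, a quotient of two $\F20$'s, and verifies orthogonality by a divisibility argument.
The results of~\cite{KS} on moments and permutation tableaux are neither used nor reproved here.

The analytic approach in~\cite[Section~5.6]{Ism} solves a differential equation for a normalized generating function and expands the resulting integral.
Ahbli~\cite{Ah} obtains the Askey--Wimp formula as a limit of a $\F43$ formula for the associated Meixner polynomials, which rests in turn on a formula of Luo and Raina for the associated Meixner--Pollaczek polynomials.
The proof of Section~\ref{sec:proof} needs no integral, limit, moment, or hypergeometric identity.
No terms are cancelled or combined after~\eqref{gf}: each summand of~\eqref{double} is a product of one term from each of two binomial series.

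Factoring a three term recurrence into two first order steps is classical.
It is the even-odd construction of~\cite[p.~40]{Chi}, which is also the starting point of~\cite{KS}.
In our notation the factorization used there for Model~I is $D_XD_Y$.
We use the other side of the exchange relation, $D_XD_Y=D_{Y-1}D_{X+1}$.
This is why the parameter $Y-1$ appears from the outset, whereas in~\cite{KS} it is produced by the contiguous relation.

Lemma~\ref{rules} and Proposition~\ref{sort} also have known relatives.
On Laurent series $D_uz^{-1}-z^{-1}D_u=1$, so $D_u$ and $z^{-1}$ behave like $\partial=d/dw$ and $w$.
For $u=v$, Proposition~\ref{sort} is therefore an inverted form of the classical identity $(\partial w\partial)^k=\partial^kw^k\partial^k$.
Related operational formulas of Carlitz, R\'edei and Viskov for the ordinary Laguerre polynomials are recalled in~\cite{AS}.

The idea of sorting the operators comes from the symmetry of factorial symmetric functions, see~\cite{GH} and~\cite[6th Variation]{Mac}.
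The coefficient of $z^r$ in $S_{c_p}\cdots S_{c_1}1$ is a weighted count of weakly increasing words,
\[
\sum_{1\le j_1\le\cdots\le j_r\le p}c_{j_1}(c_{j_2}+1)\cdots(c_{j_r}+r-1).
\]
This is a factorial complete symmetric function of the variables $y_j=c_j-j+1$, and~\eqref{exchange} expresses its invariance under $y_j\leftrightarrow y_{j+1}$.
The coefficient of $(-1)^{n-k}x^k$ in $L_n(x;X,Y)$ is this function, with $r=n-k$, at the $2k+2$ values
\[
Y-1,\ Y-2,\ \dots,\ Y-k-1,\qquad X,\ X-1,\ \dots,\ X-k.
\]
The recurrence supplies these two lists interlaced, and the double sum is what one reads off once they are separated.

\end{document}
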